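\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mq}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A mean value with cubic characters, without metaplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Baier and Young for the
first moment of central values of cubic Dirichlet $L$-functions. The proof uses
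neither metaplectic Eisenstein series nor a cubic large sieve, and it lowers
the exponent in the error term from $37/38$ to $25/26$.
\end{abstract}

\maketitle

\section{Introduction and Main results}
The root number of a cubic character is a normalized cubic Gauss sum. To average
the corresponding central values one needs cancellation among these Gauss sums,
and the usual source for it is the theory of metaplectic forms. Here we obtain
enough cancellation from Poisson summation, and use it to prove the following.

\begin{mytheo}\label{thm:main}
For every smooth $w:(0,\infty)\to\mr$ of compact support, and $Q\ge1$,
\begin{equation}\label{eq:main}
\sum_{(q,3)=1}\ \sumstar_{\substack{\chi \bmod q\\ \chi^3=\chi_0}}
L(\tfrac12,\chi)\,w\leg{q}{Q}=cQ\,\widehat w(0)+O(Q^{25/26+\eps}),
\end{equation}
where the star means that $\chi$ is primitive,
$\widehat w(0)=\int_0^\infty w(x)\,dx$, and
\begin{equation}\label{eq:c}
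c=\frac{2\pi\zeta(3/2)}{9\sqrt3}
\prod_{p\equiv2\,(3)}\Big(1-\frac1{p^2}\Big)
\prod_{p\equiv1\,(3)}\Big(1-\frac1p\Big)^2\Big(1+\frac2p-\frac2{p^{5/2}}\Big)>0.
\end{equation}
\end{mytheo}

With the larger exponent $37/38$, this is Theorem 1.1 of Baier and Young
\cite{BY}.\footnote{The value \eqref{eq:c} agrees with \cite[Theorem 1.1]{Ho}.
It differs slightly from the product in the arXiv version of \cite{BY}, where
a coprimality condition is dropped in Section 3.1.} We keep their starting
point, which is close to that of Luo \cite{L}. The characters are cubic residue
symbols $\chi_n$, with $n$ in a set $\cF\subset\mz[\omega]$,
$\omega=e^{2\pi i/3}$. If $\gamma(n)$ is the root number of $\chi_n$, an
approximate functional equation reduces the problem to sums of the shape
\[
\sum_{m\le A}\frac1{\sqrt m}\sum_{n\in\cF}\chi_n(m)\,w\leg{N(n)}{Q}
\qquad\text{and}\qquad
\sum_{m\le B}\frac{S(m,Q)}{\sqrt m},
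\]
where $AB=Q$ and
\begin{equation}\label{eq:S}
S(u,X)=\sum_{n\in\cF}\gamma(n)\chibar_n(u)\,w\leg{N(n)}{X}.
\end{equation}

In \cite{BY} each of these sums calls for a deep theorem. For the first, a large
sieve for cubic Dirichlet characters is built on Heath-Brown's cubic large sieve
\cite{Hea}. For the second, the Dirichlet series of Gauss sums is continued
analytically by means of metaplectic Eisenstein series \cite{P}, \cite{H-BP}.
To reach that series one must also sieve out rational primes and remove
coprimality conditions through a chain of identities.

We know of no other unconditional proof. Gao and Zhao \cite{GZ} obtained the
exponent $7/8$ under the generalized Lindel\"of hypothesis, and Hong \cite{Ho}
isolated a secondary term of size $Q^{5/6}$ under the generalized Riemann
hypothesis. Both papers use the metaplectic theory, as does Hamdar's work
\cite{Ha} on the Hecke family over $\mq(\omega)$.

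The tools needed below are cubic reciprocity, Poisson summation, the functional
equations of Dirichlet and Hecke $L$-functions, the ordinary large sieve, and a
lower bound for the number of primes $p\equiv1\pmod 3$ in a dyadic interval.
The metaplectic theory is replaced by the next estimate, in which
$\widetilde w(s)=\int_0^\infty w(x)x^{s-1}\,dx$.

\begin{mytheo}\label{thm:meansquare}
Suppose that $\widetilde w(5/6)=0$. Then for $H,X\ge1$,
\[
\sum_{\substack{u\in\mz[\omega]\\ N(u)\le H}}|S(u,X)|^2\ll X^{1+\eps}(H+X).
\]
\end{mytheo}

This is easy to prove because Poisson summation in $u$ cancels the Gauss sums,
leaving sums of Hecke characters. It is useful because $S(m\varpi^3,Q)$ is
close to $S(m,Q)$ for primes $\varpi$, so that each sum we need occurs many
times on the left. The hypothesis on $w$ removes the well-known bias of cubic
Gauss sums. It costs nothing, since we may first prove \eqref{eq:main} for
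$w(x)-2^{5/6}w(2x)$ and then sum a geometric series.

We also need two moments of the Hecke $L$-functions
\begin{equation}\label{eq:Hecke}
L(s,\psi_v)=\sum_{\substack{n\in\mz[\omega]\\ n\equiv1\,(3)}}\chi_n(v)N(n)^{-s},
\qquad 0\ne v\in\mz[\omega].
\end{equation}
Write $v_0$ for the product of the distinct primes $\varpi\equiv1\pmod3$ of
$\mz[\omega]$ that divide $v$.

\begin{myprop}\label{prop:moments}
Uniformly for $\frac12\le\operatorname{Re}s\le\frac34$, $M,K\ge1$ and
$0\ne r\in\mz[\omega]$,
\begin{align}
\sum_{\substack{1\le m\le M\\ m\text{ not a cube}}}|L(s,\psi_m)|
&\ll |s|^4M^{5/4+\eps},\label{eq:first}\\
\sum_{\substack{k\in\mz[\omega],\ N(k)\le K\\ rk\text{ not a cube}}}
|L(s,\psi_{rk})|^2&\ll |s|^8\big(KN(r_0)\big)^{1+\eps}.\label{eq:second}
\end{align}
\end{myprop}

Several ideas are borrowed. The bound \eqref{eq:first}, and the use of
H\"older's inequality in its proof, come from \cite{BY}; our only observation
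there is that the ordinary large sieve is strong enough. The bound
\eqref{eq:second} is a variant of Luo's second moment \cite{L}. That Poisson
summation removes the Gauss sums from a mean square, and that the cube
frequencies then account for the bias, is the basis of the dispersion estimate
of Dunn and Radziwi\l\l\ \cite{DR}. Theorem \ref{thm:meansquare} is a simple
unconditional relative of that estimate; see also \cite{Hea} and
\cite[Section 1.3]{dF}. The recovery of a single sum from its copies at perfect
powers is modelled on the use of sixth powers in \cite{O}. Cancelling a pole by
a zero of a Mellin transform is a standard device, used for instance in
\cite{Ho}. No result of these papers is assumed in our proofs.

\section{Preliminaries}
This section fixes notation and recalls textbook material. Implied constants
may depend on $w$ and on $\eps$, a small positive number which may change from
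line to line. The letters $m$ and $p$ denote a positive integer and a rational
prime, $N(u)=|u|^2$, $\lambda=\sqrt{-3}$ and $\sigma=\operatorname{Re}s$.

\subsection{The cubic characters}\label{sec:characters}
Call $n\in\mz[\omega]$ \emph{primary} if $n\equiv1\pmod3$. Every ideal prime to
$3$ has exactly one primary generator, and divisors of primary elements are
always taken primary. For primary $n$ let $\chi_n(u)=(\frac un)_3$, which is
zero unless $(u,n)=1$. We have $\chi_n(-1)=1$ and
$\overline{\chi_n(u)}=\chi_{\bar n}(\bar u)$, and cubic reciprocity says that
$\chi_a(b)=\chi_b(a)$ for primary $a,b$; see \cite[Chapter 9]{IR}. Put
\[
\cF=\{n\text{ primary}:\ N(n)\text{ is squarefree}\}.
\]
Thus $n\in\cF$ is a product of primes lying over distinct rational primes
$p\equiv1\pmod3$.

For $p\ne3$, a primitive cubic character of conductor $p^j>1$ exists only if
$j=1$ and $p\equiv1\pmod3$. Then $p=\varpi\bar\varpi$, and there are two, the
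restrictions of $\chi_\varpi$ and $\chi_{\bar\varpi}$ to $\mz$. By the Chinese
remainder theorem, the $\chi_n$ with $n\in\cF$ run once through the characters
in \eqref{eq:main}, and $\chi_n$ has conductor $N(n)$. In particular, the
ordinary large sieve \cite[Theorem 7.13]{IK} gives
\begin{equation}\label{eq:largesieve}
\sum_{\substack{n\in\cF\\N(n)\le z}}\Big|\sum_{1\le l\le L}c_l\chi_n(l)\Big|^2
\le(z^2+L)\sum_{1\le l\le L}|c_l|^2
\end{equation}
for all complex numbers $c_l$.

By reciprocity and its supplements, $\psi_v:(n)\mapsto\chi_n(v)$ is a ray class
character modulo $9v_0$, principal exactly when $v$ is a cube. (A rational
integer is a cube in $\mz[\omega]$ only if it is one in $\mz$.) So
$L(s,\psi_v)$ is entire unless $v$ is a cube, in which case it is
$\zeta_{\mq(\omega)}(s)$ without the Euler factors at the primes dividing $3v$.
The residue of $L(s,\psi_1)$ at $s=1$ is $2\pi/(9\sqrt3)$. All these functions
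grow at most polynomially in vertical strips.

\subsection{The Gauss sums}
Let $\check e(z)=\exp(2\pi i(z+\bar z))$. For $n\in\cF$ the character $\chi_n$
is primitive modulo $n$, so there is a number $\gamma(n)$ of modulus $1$ with
\begin{equation}\label{eq:gauss}
\sum_{x\bmod n}\chi_n(x)\,\check e(kx/n)=\chibar_n(k)\gamma(n)|n|
\qquad(k\in\mz[\omega]).
\end{equation}
The Chinese remainder theorem and reciprocity give, for $ab\in\cF$,
\begin{equation}\label{eq:twisted}
\gamma(ab)=\chi_a(b)\chi_b(a)\gamma(a)\gamma(b)=\chibar_a(b)\gamma(a)\gamma(b).
\end{equation}
As $x$ runs modulo $n$, the rational integer $x\bar n+\bar xn$ runs modulo
$N(n)$. Hence the Gauss sum of the Dirichlet character $\chi_n$ is
$\tau(\chi_n)=\chi_n(\bar n)\gamma(n)|n|$. The cube root of unity
$\chi_n(\bar n)$ equals its conjugate $\chi_{\bar n}(n)$, so it is $1$, and
$\tau(\chi_n)=\gamma(n)|n|$.

\subsection{The approximate functional equations}
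We use two cases of \cite[Theorem 5.3]{IK}. First, cubic characters are even,
so for $1\ne n\in\cF$ and $B>0$,
\begin{equation}\label{eq:AFE}
L(\tfrac12,\chi_n)=\sum_m\frac{\chi_n(m)}{\sqrt m}V\leg{mB}{N(n)}
+\gamma(n)\sum_m\frac{\chibar_n(m)}{\sqrt m}V\leg mB .
\end{equation}
Here $V(x)=\Gamma(\frac14)^{-1}\int_{\pi x^2}^\infty t^{-3/4}e^{-t}\,dt$. It
satisfies $V(x)=1+O(x^{1/2})$ and $x^jV^{(j)}(x)\ll_{j,R}(1+x)^{-R}$ for all
$j,R\ge0$.

Second, let $\psi$ be a nonprincipal primitive ray class character of
$\mq(\omega)$ of conductor $\mathfrak f$, and put $C=\sqrt{3N\mathfrak f}$. For
$\frac12\le\sigma\le\frac34$,
\begin{equation}\label{eq:AFEHecke}
L(s,\psi)=\sum_{\mathfrak a}\frac{\psi(\mathfrak a)}{(N\mathfrak a)^s}
V_s\leg{N\mathfrak a}{C}
+\eta\sum_{\mathfrak a}\frac{\overline\psi(\mathfrak a)}{(N\mathfrak a)^{1-s}}
V_{1-s}\leg{N\mathfrak a}{C},
\end{equation}
where $\eta\ll C^{1-2\sigma}$ and
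\[
V_s(x)=\frac1{2\pi i}\int_{(3)}\frac{\Gamma(s+z)}{\Gamma(s)}
(2\pi x)^{-z}e^{z^2}\,\frac{dz}z .
\]
Stirling's formula, on the line $\operatorname{Re}z=3$ if $x\ge1$ and on
$\operatorname{Re}z=-\frac18$ if $x<1$, shows that $V_s(x)$ and $xV_s'(x)$ are
$O(|s|^3(1+x)^{-3})$ for $\frac14\le\sigma\le\frac34$.

\begin{mylemma}\label{lem:AFE}
Let $T_v(y)=\sum_{N(n)\le y}\chi_n(v)$, the sum being over all primary $n$. If
$v$ is not a cube, $Z\ge|v_0|$ and $\frac12\le\sigma\le\frac34$, then
\[
L(s,\psi_v)\ll|s|^4Z^\eps\int_1^\infty\frac{|T_v(y)|}{y^{3/2}(1+y/Z)^2}\,dy .
\]
\end{mylemma}

\begin{proof}
Let $\psi$ be the primitive character inducing $\psi_v$. Then $C\ll Z$ and
$L(s,\psi_v)\ll Z^\eps|L(s,\psi)|$. Up to conjugation, each of the two terms in
\eqref{eq:AFEHecke} has the form $\sum\psi(\mathfrak a)h(N\mathfrak a)$, with
\[
|h(x)|+|xh'(x)|\ll|s|^4x^{-1/2}(1+x/Z)^{-2}\qquad(x\ge1).
\]
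Write $\mathfrak a=\mathfrak b\cdot(n)$, where $\mathfrak b\mid(3v)^\infty$ and
$n$ is primary and prime to $v$. Apply partial summation in $n$, and use
$\sum_{\mathfrak b}(N\mathfrak b)^{-1/2}\ll Z^\eps$.
\end{proof}

\subsection{Poisson summation}
Put $\phi(x)=\exp(-2\pi x/\sqrt3)$. The lattice dual to $\mz[\omega]$ under
$\check e$ is $\lambda^{-1}\mz[\omega]$. Hence, for $H>0$ and any function $\xi$
on $\mz[\omega]$ which is periodic modulo $\nu$,
\begin{equation}\label{eq:Poisson}
\sum_{u\in\mz[\omega]}\xi(u)\phi\leg{N(u)}H
=\frac H{N(\nu)}\sum_{k\in\mz[\omega]}\phi\leg{HN(k)}{N(\nu)}
\sum_{x\bmod\nu}\xi(x)\,\check e\leg{kx}{\lambda\nu}.
\end{equation}

\begin{mylemma}\label{lem:Poisson}
For coprime $a,b\in\cF$ and $H>0$,
\[
\gamma(a)\overline{\gamma(b)}\sum_{u\in\mz[\omega]}\chibar_a\chi_b(u)\,
\phi\leg{N(u)}H
=\frac H{|ab|}\sum_{k\in\mz[\omega]}\chi_a\chibar_b(3k)\,\phi\leg{HN(k)}{N(ab)}.
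\]
\end{mylemma}

\begin{proof}
In \eqref{eq:Poisson} take $\xi=\chibar_a\chi_b$, $\nu=ab$ and
$x=\lambda(bx_1+ax_2)$, with $x_1$ modulo $a$ and $x_2$ modulo $b$. By
\eqref{eq:gauss}, the sum over $x$ is
$\xi(\lambda)\chibar_a(b)\chi_b(a)\,\overline\xi(k)\,
\overline{\gamma(a)}\gamma(b)|ab|$.
Now $\chibar_a(b)\chi_b(a)=1$ and
$\xi(\lambda)=\overline\xi(\lambda^2)=\overline\xi(3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In this section we assume Theorem \ref{thm:meansquare} and Proposition
\ref{prop:moments}, whose proofs occupy Section \ref{sec:meanvalues}.

We may suppose that $\widetilde w(5/6)=0$. To see this, let $\cE_w(Q)$ be the
left side of \eqref{eq:main} minus $cQ\widehat w(0)$, and put
$w^\flat(x)=w(x)-2^{5/6}w(2x)$. The Mellin transform of $w^\flat$ vanishes at
$5/6$, and
\[
\cE_w(Q)=\cE_{w^\flat}(Q)+2^{5/6}\cE_w(Q/2).
\]
Iterate this until the argument lies in $[1,2)$. The theorem for $w^\flat$ then
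gives
\[
\cE_w(Q)\ll Q^{5/6}+\sum_{j\ge0}2^{5j/6}(Q/2^j)^{25/26+\eps}\ll Q^{25/26+\eps}.
\]

We may also suppose that $Q$ is large, so that $n=1$ does not occur. Let
$AB=Q$. By \eqref{eq:AFE}, the left side of \eqref{eq:main} is $\cM_1+\cM_2$,
where
\[
\cM_1=\sum_m\frac1{\sqrt m}\sum_{n\in\cF}\chi_n(m)\,w_m\leg{N(n)}Q,
\qquad
\cM_2=\sum_m\frac{S(m,Q)}{\sqrt m}\,V\leg mB,
\]
and $w_m(x)=w(x)V(m/(Ax))$.

\begin{mylemma}
If $\widetilde w(5/6)=0$ and $1\le B\le Q^{2/5}$, then
\begin{align}
\cM_1&=cQ\,\widehat w(0)+O(Q^{1/2+\eps}A^{3/4}+QA^{-1/6}),\label{eq:M1}\\
\cM_2&\ll Q^{5/6+\eps}B^{1/3}.\label{eq:M2}
\end{align}
\end{mylemma}

Take $A=Q^{8/13}$ and $B=Q^{5/13}$. Then
$Q^{1/2}A^{3/4}=Q^{5/6}B^{1/3}=Q^{25/26}$ and $QA^{-1/6}=Q^{35/39}$, so the
lemma implies Theorem \ref{thm:main}.

\subsection{Evaluating $\cM_1$}
For $\sigma>1$ we have
\[
F_m(s):=\sum_{n\in\cF}\frac{\chi_n(m)}{N(n)^s}
=\prod_{p\equiv1\,(3)}\Big(1+\sum_{\varpi\mid p}\frac{\chi_\varpi(m)}{p^s}\Big)
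=L(s,\psi_m)E_m(s),
\]
where the factor of $E_m(s)$ at each $p$ is a polynomial in $p^{-s}$ of the form
$1+O(p^{-2\sigma})$. So $E_m$ is holomorphic and bounded for
$\sigma\ge\frac12+\eps$, uniformly in $m$. Mellin inversion gives
\[
\cM_1=\sum_m\frac1{\sqrt m}\,\frac1{2\pi i}\int_{(2)}
F_m(s)\widetilde w_m(s)Q^s\,ds,
\]
and $\widetilde w_m(s)\ll_R(1+m/A)^{-2}|s|^{-R}$ for $\frac12\le\sigma\le2$, by
repeated partial integration.

Shift each integral to $\sigma=\frac12+\eps$. On this line the non-cubes $m$
contribute $O(Q^{1/2+\eps}A^{3/4})$, by \eqref{eq:first} on dyadic ranges. The
cubes contribute $O(Q^{1/2+\eps})$, since for them
$L(s,\psi_m)\ll m^\eps|\zeta_{\mq(\omega)}(s)|$. It remains to find the sum
$\cM_0$ of the residues at $s=1$, which arise only from cubes.

\subsection{Computing $\cM_0$}
The residue of $F_1$ at $s=1$ is
\[
\kappa=\frac{2\pi}{9\sqrt3}\prod_{p\equiv2\,(3)}\Big(1-\frac1{p^2}\Big)
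\prod_{p\equiv1\,(3)}\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big).
\]
For $m=l^3$, the function $F_m$ is $F_1$ without the Euler factors at
$p\mid l$. Therefore
\[
\cM_0=\kappa Q\sum_{l\ge1}\frac{\widetilde w_{l^3}(1)}{l^{3/2}}
\prod_{\substack{p\mid l\\p\equiv1\,(3)}}\Big(1+\frac2p\Big)^{-1}.
\]
Since $\widetilde w_{l^3}(1)=\widehat w(0)+O(\min\{1,(l^3/A)^{1/2}\})$, we may
replace $\widetilde w_{l^3}(1)$ by $\widehat w(0)$ with an error
$O(QA^{-1/6})$. What is left is
\[
\kappa Q\,\widehat w(0)\,\zeta(\tfrac32)\prod_{p\equiv1\,(3)}
\frac{1+2p^{-1}-2p^{-5/2}}{1+2p^{-1}}=cQ\,\widehat w(0).
\]
This proves \eqref{eq:M1}.

\subsection{Estimating $\cM_2$}
The terms with $m>BQ^\eps$ are negligible, as $S(m,Q)\ll Q$ and $V$ decays
rapidly. So \eqref{eq:M2} follows by Cauchy's inequality from the next lemma.

\begin{mylemma}
If $\widetilde w(5/6)=0$, $Q$ is large and $1\le M\le Q^{1/2}$, then
\[
\sum_{m\le M}|S(m,Q)|^2\ll Q^{5/3+\eps}M^{2/3}.
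\]
\end{mylemma}

\begin{proof}
Let $\varpi\in\cF$ be a prime of norm $p$. The sum $S(m\varpi^3,Q)$ consists of
the terms of $S(m,Q)$ with $\varpi\nmid n$. By \eqref{eq:twisted}, the other
terms add up to
\[
\gamma(\varpi)\chibar_\varpi(m)\sum_{\substack{n\in\cF\\(n,p)=1}}
\gamma(n)\chibar_n(m\varpi)\,w\leg{pN(n)}Q .
\]
The last sum is $S(m\varpi,Q/p)$ without its terms with $\bar\varpi\mid n$. By
\eqref{eq:twisted} again, those terms add up to
$\gamma(\bar\varpi)\chibar_{\bar\varpi}(m\varpi)S(mp,Q/p^2)$. Hence
\begin{equation}\label{eq:copies}
|S(m,Q)|\le|S(m\varpi^3,Q)|+|S(m\varpi,Q/p)|+|S(mp,Q/p^2)|.
\end{equation}

Let $P=P_0(Q/M^2)^{1/3}$ with $P_0$ a large absolute constant, and let $\cP$ be
the set of primes $\varpi\in\cF$ with $P<N(\varpi)\le2P$. The prime number
theorem modulo $3$ gives $|\cP|\gg P/\log P$. The element $m\varpi^3$ determines
both $\varpi$ and $m$, because $\varpi$ is the only prime that divides it more
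often than its conjugate does.

Square \eqref{eq:copies} and sum over $m\le M$ and $\varpi\in\cP$. Apply Theorem
\ref{thm:meansquare} to the first term for all $(m,\varpi)$ together, and to the
other two terms for each $\varpi$ separately. This yields
\[
|\cP|\sum_{m\le M}|S(m,Q)|^2
\ll Q^\eps(M^2P^3Q+Q^2)+|\cP|\,Q^\eps(M^2Q+Q^2P^{-2}).
\]
As $M^2P^3\asymp Q$, the sum over $m$ is $O(Q^{2+\eps}/P)$, as required.
\end{proof}

\section{The mean value estimates}\label{sec:meanvalues}

\subsection{Proof of Proposition \ref{prop:moments}, estimate \eqref{eq:first}}
Fix $y\ge1$ and choose $\alpha_m$ of modulus $1$ with
$|T_m(y)|=\alpha_mT_m(y)$. Each primary $n$ is uniquely a product $n_1n_2$ of
primary elements with coprime norms, such that $n_1\in\cF$ and $N(n_2)$ is
squarefull. With $z=y/N(n_2)$ we get
\[
\sum_{m\le M}|T_m(y)|\le\sum_{n_2}\sum_{\substack{n_1\in\cF\\N(n_1)\le z}}
\Big|\sum_{m\le M}\alpha_m\chi_{n_2}(m)\chi_{n_1}(m)\Big|.
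\]
The square of the innermost sum has the form
$\sum_{l\le M^2}c_l\chi_{n_1}(l)$, with $c_l\ll M^\eps$ independent of $n_1$.
By H\"older's inequality and \eqref{eq:largesieve}, the sum over $n_1$ is
$\ll z^{3/4}\big((z^2+M^2)M^{2+\eps}\big)^{1/4}$. Since
$\sum_{n_2}N(n_2)^{-3/4}$ converges,
\[
\sum_{m\le M}|T_m(y)|\ll M^\eps\big(My^{3/4}+M^{1/2}y^{5/4}\big).
\]
Lemma \ref{lem:AFE} with $Z=M$ now gives \eqref{eq:first}. \qed

\subsection{Proof of Proposition \ref{prop:moments}, estimate \eqref{eq:second}}
Fix $y\ge1$ and put $H=K+y^{2+\eps}$. Inserting the weight $\phi(N(k)/H)$ by
positivity and opening the square, we find
\[
\sum_{N(k)\le K}|T_{rk}(y)|^2\ll
\sum_{\substack{n_1,n_2\text{ primary}\\N(n_1),N(n_2)\le y}}
\Big|\sum_{u\in\mz[\omega]}\chi_{n_1}\chibar_{n_2}(u)\,\phi\leg{N(u)}H\Big|.
\]
The number of pairs with the same cubefree part is
$\ll\sum_{0<N(n)\le y}(y/N(n))^{2/3}\ll y$, and each contributes $O(H)$. For any
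other pair, $\chi_{n_1}\chibar_{n_2}$ is a nonprincipal character modulo
$n_1n_2$, so the zero frequency in \eqref{eq:Poisson} vanishes. The other
frequencies give $O_j(H(y^2/H)^j)$ for each $j\ge2$, which is $O(1)$ for $j$
large in terms of $\eps$. Thus
\[
\sum_{N(k)\le K}|T_{rk}(y)|^2\ll Ky+y^{3+\eps}.
\]
Apply Lemma \ref{lem:AFE} with $Z^2=KN(r_0)$, and then Minkowski's inequality.
The square root of the left side of \eqref{eq:second} is
\[
\ll|s|^4Z^\eps\int_1^\infty\frac{K^{1/2}y^{-1}+y^\eps}{(1+y/Z)^2}\,dy
\ll|s|^4Z^{1+\eps},
\]
which is the assertion. \qed

\subsection{Proof of Theorem \ref{thm:meansquare}}
It is enough to bound $\Sigma=\sum_u\phi(N(u)/H)|S(u,X)|^2$. Open the square
and write the two elements of $\cF$ as $da$ and $db$, where $d$ is their
greatest common divisor. Then $d\in\cF$, $N(d)\ll X$, and $(a,b)$ runs over the
set $\cF_d$ of coprime pairs in $\cF$ with $ab$ prime to $N(d)$. By
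\eqref{eq:twisted},
\[
\gamma(da)\chibar_{da}(u)\,\overline{\gamma(db)}\chi_{db}(u)
=\gamma(a)\overline{\gamma(b)}\,\chibar_a\chi_b(du)
\sum_{f\mid d,\ f\mid u}\mu(f),
\]
with $\mu$ the M\"obius function of $\mz[\omega]$. Given $d$ and $f$, set
\[
Y=X/N(d),\qquad J=H/N(f),\qquad r=3d^2f^2,
\]
so that $Y\gg1$, $J\le H$ and $r_0=d$. Replace $u$ by $fu$ and apply Lemma
\ref{lem:Poisson}. Since $\chibar_a\chi_b(df)=\chi_a\chibar_b(d^2f^2)$, we obtain
\[
\Sigma=\sum_d\sum_{f\mid d}\mu(f)\,J\sum_{k\in\mz[\omega]}U(k),
\]
where
\[
U(k)=\sum_{(a,b)\in\cF_d}\frac{\chi_a\chibar_b(rk)}{|ab|}\,
\phi\leg{JN(k)}{N(ab)}w\leg{N(a)}Yw\leg{N(b)}Y .
\]
No Gauss sums remain. We shall show that
\begin{equation}\label{eq:goal}
J\sum_kU(k)\ll X^\eps\big(HY+N(d)Y^2\big)=\frac{X^{1+\eps}(H+X)}{N(d)},
\end{equation}
and the theorem follows on summing over $f$ and $d$. Only $a=b=1$ contributes
to $U(0)$, so $JU(0)\ll H\ll HY$.

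For the other frequencies we use the factorization
\begin{equation}\label{eq:Euler}
\sum_{(a,b)\in\cF_d}\frac{\chi_a(v)\chibar_b(v)}{N(a)^{s_1}N(b)^{s_2}}
=L(s_1,\psi_v)L(s_2,\overline{\psi_v})E(s_1,s_2)\qquad(v\ne0),
\end{equation}
in which $E$ is holomorphic and $O(X^\eps)$ for
$\operatorname{Re}s_1,\operatorname{Re}s_2\ge\frac12+\eps$, uniformly in $v$
and $d$. Indeed, the left side is an Euler product over the primes
$p\equiv1\pmod3$ not dividing $N(d)$, with factors
\[
1+\sum_{\varpi\mid p}\Big(\frac{\chi_\varpi(v)}{p^{s_1}}
+\frac{\chibar_\varpi(v)}{p^{s_2}}\Big)+O(p^{-1-2\eps}).
\]
So the factors of $E$ are polynomials in $p^{-s_1}$ and $p^{-s_2}$, equal to
$1+O(p^{-1-2\eps})$ if $p\nmid N(d)$ and to $O(1)$ otherwise. Let
$\rho(n)=\prod_{\varpi\mid n}(1-N(\varpi)^{-1})$. The same statement holds, with
another $E$, if $\rho(ab)$ is inserted on the left of \eqref{eq:Euler}, because
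this changes each Euler factor by $O(p^{-3/2})$.

\medskip
\emph{The terms where $rk$ is not a cube.} Put $K=Y^2/J$, so that $K\le X^2$.
The weight of $\chi_a\chibar_b(rk)$ in $U(k)$ is $Y^{-1}W(N(a)/Y,N(b)/Y)$, where
\[
W(x,y)=\frac{w(x)w(y)}{\sqrt{xy}}\,\phi\leg{N(k)}{Kxy}.
\]
The support of $W$ is a fixed compact subset of $(0,\infty)^2$, and each of its
partial derivatives is $\ll(1+N(k)/K)^{-2}\le(K/N(k))^{1+\eps}$. Use Mellin
inversion in both variables and \eqref{eq:Euler}, and move both contours to
real part $\frac12+\eps$. There are no poles, so
\[
U(k)\ll X^\eps\leg K{N(k)}^{1+\eps}\iint
\big|L(s_1,\psi_{rk})L(\overline{s_2},\psi_{rk})\big|\,
\frac{|ds_1|\,|ds_2|}{|s_1s_2|^6}.
\]
By \eqref{eq:second} with $\eps/2$, applied on dyadic ranges, the sum of
$N(k)^{-1-\eps}|L(s,\psi_{rk})|^2$ over these $k$ is $O(|s|^8N(d)^{1+\eps})$.
By Cauchy's inequality, their contribution to \eqref{eq:goal} is
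$\ll X^\eps JKN(d)=X^\eps N(d)Y^2$.

\medskip
\emph{The terms where $rk$ is a nonzero cube.} We have $r=-(\lambda df)^2$, and
$\lambda df$ is cubefree. So these $k$ are the numbers $\lambda dfj^3$ with
$0\ne j\in\mz[\omega]$, each arising from three values of $j$. For them
$JN(k)=3HN(d)N(j)^3$, while $\chi_a\chibar_b(rk)$ is $1$ if $(j,ab)=1$ and $0$
otherwise.

We sum over $j$ first. There is an absolute constant $c_0$ such that
\[
\sum_{j\ne0}\phi\big(N(j)^3/R\big)=c_0R^{1/3}+O(1)\qquad(R>0).
\]
This is trivial for $R\le1$, and for $R>1$ it is Poisson summation for the
Schwartz function $\phi(|z|^6)$. By M\"obius inversion, the same sum restricted
to $(j,ab)=1$ is $c_0\rho(ab)R^{1/3}+O(X^\eps)$. Take $R=N(ab)/(3HN(d))$. As
there are $O(Y^2)$ pairs $(a,b)$, each with $|ab|\asymp Y$, the sum of $U(k)$
over the present $k$ is
\[
\frac{c_0}{3(3HN(d))^{1/3}}\sum_{(a,b)\in\cF_d}\frac{\rho(ab)}{N(ab)^{1/6}}\,
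w\leg{N(a)}Yw\leg{N(b)}Y+O(X^\eps Y).
\]
By \eqref{eq:Euler}, with $v=1$ and $\rho(ab)$ inserted, the sum over $(a,b)$
equals
\[
\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}
\widetilde w(s_1-\tfrac16)\widetilde w(s_2-\tfrac16)
L(s_1,\psi_1)L(s_2,\psi_1)E(s_1,s_2)Y^{s_1+s_2-1/3}\,ds_1\,ds_2 .
\]
The hypothesis $\widetilde w(5/6)=0$ cancels the poles at $s_1=1$ and $s_2=1$.
Moving both contours to real part $\frac12+\eps$, we see that the integral is
$O(X^\eps Y^{2/3})$. Hence these $k$ contribute $O(X^\eps HY)$ to
\eqref{eq:goal}. This establishes \eqref{eq:goal}, and with it Theorems
\ref{thm:meansquare} and \ref{thm:main}. \qed

\end{document}
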